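\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\veps}{\varepsilon}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Strichartz estimates by continuation into the obstacle]{From refined local smoothing to Strichartz estimates by continuation into the obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair proved that, outside a strictly convex obstacle, local smoothing estimates in thin collars of the boundary imply Strichartz estimates for the Schr\"odinger equation with Dirichlet or Neumann conditions. These are scale invariant for subcritical exponents and have an arbitrarily small loss for critical ones. We give a short proof of this theorem which uses no parametrix. The solution is split into dyadic pieces, and each piece is continued into the obstacle as an approximate solution of the free equation. For the nontangential pieces this is done by solving an ordinary differential equation in the normal variable. The only dispersive estimates needed are those on $\RR^n$.
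\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\cK\subset\RR^n$, $n\geq 2$, be a compact obstacle with smooth boundary $\Gamma$, and put $\Omega=\RR^n\setminus\cK$. We study the Schr\"odinger equation
\begin{equation}\label{schrod}
(i\pa_t+\Delta)v=0 \quad\text{in } \RR\times\Omega, \qquad v(0,\cdot)=f,
\end{equation}
where $\Delta=\sum_i\pa_{x_i}^2$, under one of the boundary conditions
\begin{equation}\label{bc}
v|_{\Gamma}=0 \qquad\text{or}\qquad \pa_\nu v|_{\Gamma}=0.
\end{equation}
Thus $v=e^{-it\cH}f$, where $\cH\geq0$ is the corresponding self-adjoint realization of $-\Delta$. The Strichartz estimates in question are
\begin{equation}\label{str}
\|v\|_{L^p((-T,T);L^q(\Omega))}\lesssim\|f\|_{H^s(\Omega)},\qquad 2<p\leq\infty,\quad 2\leq q<\infty,
\end{equation}
with $T<\infty$ and $\|f\|_{H^s(\Omega)}=\|(1+\cH)^{s/2}f\|_{L^2(\Omega)}$. The estimate is \emph{scale invariant} if $s$ equals
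\[
s(p,q):=\frac n2-\frac 2p-\frac nq .
\]
A pair $(p,q)$ in the above range is \emph{critical} if $s(p,q)=0$ and \emph{subcritical} if $s(p,q)>0$.

On $\RR^n$ the scale invariant estimates hold for all such pairs \cite{Str,GV,KT}. Staffilani and Tataru \cite{ST} showed how to localize them in space by means of the half derivative gained from local smoothing \cite{CS,Sj,V}. Burq, G\'erard and Tzvetkov \cite{BGT} established this gain in nontrapping exterior domains and deduced Strichartz estimates with a loss. In the same domains, scale invariant estimates for restricted sets of exponents were obtained by Planchon and Vega \cite{PV} and by Blair, Smith and Sogge \cite{BSS}. For strictly convex $\cK$ and Dirichlet conditions, Ivanovici \cite{Iv10} reached every pair above with the Melrose--Taylor parametrix.

Blair \cite{B1} found an approach which covers Neumann conditions as well. Its starting point is a sharper form of local smoothing. Let $\beta\in C_c^\infty((0,4))$ be a nonzero bump function, let $D_t=-i\pa_t$, and let $\Omega_\delta$ be the set of points of $\Omega$ within distance $\delta$ of $\Gamma$. The \emph{refined local smoothing estimates} assert that for $\la\gg1$ and $\la^{-2/3}\leq 2^{-j}\leq1$,
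\begin{equation}\label{rls}
\|\beta(-\la^{-2}D_t)v\|_{L^2(\RR\times\Omega_{2^{-j}})}\leq C\la^{-\frac12}2^{-\frac j4}\|f\|_{L^2(\Omega)},
\end{equation}
with $C$ independent of $\la$, $j$ and $f$. (The statement in \cite{B1} has a smooth cutoff equal to $1$ on $\Omega_{2^{-j}}$, so it implies \eqref{rls}.) Our purpose is to give a simple proof of the main theorem of that paper.

\begin{theorem}[Blair]\label{thm:main}
Let $\cK\subset\RR^n$ be a smooth, compact, strictly convex obstacle, and assume that solutions of \eqref{schrod}, \eqref{bc} obey \eqref{rls}. Then \eqref{str} holds with $s=s(p,q)$ for every subcritical pair, and with any $s>0$ for every critical pair.
\end{theorem}

The hypothesis \eqref{rls} is due to Ivanovici \cite{Iv07} when $\cK$ is a ball. Blair later verified it for general strictly convex obstacles \cite[Theorem 1.1 and Remark 4.1]{B2}. We use neither result, and our proof makes no use of convexity beyond \eqref{rls}.

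The argument in \cite{B1}, and its analogue for waves in \cite{B2}, reflects the problem across $\Gamma$ to get an operator with Lipschitz coefficients. The coefficients are then regularized on several scales, and the wave packet parametrix of \cite{SS07,BSS} is adapted to each part of the solution. Here we never construct the flow of a variable coefficient operator. We rely instead on the elementary inequality
\begin{equation}\label{slice}
\|U\|_{L^p(\RR;L^q(\RR^n))}\lesssim \ell^{-\frac12}\|U\|_{L^2(\RR^{1+n})}+\ell^{\frac12}\|(i\pa_t+\Delta)U\|_{L^2(\RR^{1+n})},
\end{equation}
valid for critical pairs and every $\ell>0$. It suffices to extend each piece of $v$ into $\cK$ so that the right side is bounded for some $\ell$. Pieces which vanish near $\Gamma$ are extended by zero, and the piece closest to glancing is extended by parity. Each remaining piece meets $\Gamma$ at a definite angle $\theta$. For such a piece the equation is hyperbolic in the normal variable down to a depth comparable to $\theta^2$, so we solve it down to that depth and cut off. This costs one energy estimate, and \eqref{rls} pays exactly for the cutoff.

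Several ingredients come from earlier work. The scales of the decomposition, and the plan of controlling its errors by \eqref{rls}, are those of \cite{B1}. Inequalities like \eqref{slice} come from the method of short time intervals, as in \cite{ST}. Tangential operators are used to measure the distance to glancing in \cite{T,B2}, and functions of the Laplacian of a hypersurface serve that purpose in \cite{Ga}. Treating the normal variable as time is classical for transversal reflection \cite[Chapter XXIV]{H}; see also \cite{HT}. Finally, \cite{SS95,Iv10} also compare the solution with one of a boundaryless problem, through the Melrose--Taylor parametrix. The contribution here is to make this comparison by an energy estimate alone, uniformly down to the angle $\la^{-1/3}$.

\subsection*{Notation} Constants implicit in $\lesssim$ and $\approx$ may depend on $\Omega$, $T$, the exponents, fixed cutoff functions, and the constant in \eqref{rls}. They never depend on $\la$, $j$ or $f$. We write $L^p_TL^q$ for $L^p((-T,T);L^q)$.

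\section{Strichartz estimates}\label{sec:stz}
This section proves Theorem \ref{thm:main}, for both boundary conditions at once.

\subsection{Preliminary reductions}\label{sec:prelim}
Call $v=e^{-it\cH}f$ a \emph{$\la$-solution} if $\|f\|_{L^2}\leq 1$ and the spectral support of $f$ lies in $[\la^2/4,\la^2]$. Then each $(\la^{-2}\cH)^mv$, $m\geq0$, is also a $\la$-solution. For large $\la$, every $\la$-solution satisfies
\begin{equation}\label{rls2}
\|v\|_{L^2(\RR\times\Omega_\delta)}\lesssim\la^{-\frac12}\delta^{\frac14},\qquad \la^{-\frac23}\leq\delta\leq1 .
\end{equation}
Indeed, $\beta(-\la^{-2}D_t)v=e^{-it\cH}\beta(\la^{-2}\cH)f$. We can cover $[\la^2/4,\la^2]$ by boundedly many intervals, on each of which $|\beta(\cdot/\la'^2)|\gtrsim1$ for some $\la'\approx\la$. Split $f$ accordingly, divide each part by $\beta(\la'^{-2}\cH)$, and apply \eqref{rls} with $\delta\leq 2^{-j}\lesssim\delta$.

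We use elliptic regularity in the following standard form. For each $k\geq0$ there is an $N$ such that, if $\la\geq1$, $x\in\Omega$, and $u$ lies in the domain of every power of $\cH$, then
\begin{equation}\label{elliptic}
\la^{-2k}|\nabla^ku(x)|^2\lesssim\sum_{m=0}^N\la^n\int_{x'\in\Omega,\ |x'-x|<1/\la}|(\la^{-2}\cH)^mu(x')|^2\,dx' .
\end{equation}
This is the local $L^2$ estimate up to the boundary for the Dirichlet or Neumann problem \cite{ADN}, iterated and followed by Sobolev embedding. It is applied on unit balls in the dilated domains $\la\Omega$, whose boundaries are uniformly smooth. If we integrate \eqref{elliptic} over $\Omega_{\delta/2}$ and note that $1/\la\leq\delta/2$, then \eqref{rls2} gives, for $\la$-solutions,
\begin{equation}\label{collar}
\|\nabla^kv\|_{L^2(\RR\times\Omega_{\delta/2})}\lesssim\la^{k-\frac12}\delta^{\frac14},\qquad \la^{-\frac23}\leq\delta\leq1 .
\end{equation}
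With $k=0$, \eqref{elliptic} and Young's inequality give the Bernstein inequality
\begin{equation}\label{bernstein}
\|u\|_{L^q}\lesssim\la^{\frac n{q_1}-\frac nq}\sum_{m=0}^N\|(\la^{-2}\cH)^mu\|_{L^{q_1}},\qquad 2\leq q_1\leq q .
\end{equation}

Let $J$ be the largest integer with $2^{-J}\geq\la^{-2/3}$, and let $q_*=\frac{2n}{n-1}$. We reduce Theorem \ref{thm:main} to the following statement.

\begin{theorem}\label{thm:pieces}
For large $\la$, every $\la$-solution can be written as $v=\sum_{j=-1}^Ju_j$, where
\begin{align}
\|u_j\|_{L^p_TL^q}&\lesssim1\qquad\text{for each critical pair }(p,q),\label{crit}\\
\|u_j\|_{L^\infty_TL^{q_*}}&\lesssim\la^{\frac12}2^{-\frac j{16n}}.\label{gain}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:pieces}]
First let $v$ be a $\la$-solution. For critical pairs, \eqref{crit} gives $\|v\|_{L^p_TL^q}\lesssim\log\la$. For subcritical pairs we claim that
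\begin{equation}\label{single}
\|v\|_{L^p_TL^q}\lesssim\la^{s(p,q)} .
\end{equation}
Choose $\vartheta\in(0,1)$ so small that $p_0:=(1-\vartheta)p>2$ and $\vartheta/2\leq s(p,q)$. Let $(p_0,q_0)$ be critical, and put $\frac1{q_1}=\frac{1-\vartheta}{q_0}+\frac\vartheta{q_*}$. Since $s(\infty,q_*)=\frac12$, we have $s(p,q_1)=\vartheta/2$, and hence $q_1\leq q$. By H\"older's inequality, \eqref{crit} and \eqref{gain},
\[
\|v\|_{L^p_TL^{q_1}}\leq\sum_j\|u_j\|_{L^{p_0}_TL^{q_0}}^{1-\vartheta}\|u_j\|_{L^\infty_TL^{q_*}}^{\vartheta}\lesssim\la^{s(p,q_1)} .
\]
The same bound holds for each $(\la^{-2}\cH)^mv$, so \eqref{bernstein} yields \eqref{single}.

Now let $f$ be arbitrary. The part of $f$ with spectrum in a fixed bounded interval is handled by \eqref{bernstein} with $\la=1$, $q_1=2$. The rest is a sum over large $k$ of the orthogonal pieces $f_k=1_{(4^{k-1},4^k]}(\cH)f$. Put $g_k=e^{-it\cH}f_k$. For critical pairs and $s>0$,
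\[
\sum_k\|g_k\|_{L^p_TL^q}\lesssim\sum_kk\|f_k\|_{L^2}\lesssim\|f\|_{H^s}.
\]
For a subcritical pair, with $s=s(p,q)$, we use a familiar device from real interpolation. Choose $\eta>0$ so small that $\frac n{q_\pm}=\frac nq\mp\eta$ defines subcritical pairs $(p,q_\pm)$. Then $s(p,q_\pm)=s\pm\eta$. Set $G_\pm=\sup_k2^{\mp k\eta}|g_k|$. Since $p,q_\pm\geq2$, Minkowski's inequality and \eqref{single} give
\[
\|G_\pm\|_{L^p_TL^{q_\pm}}^2\leq\sum_k2^{\mp2k\eta}\|g_k\|^2_{L^p_TL^{q_\pm}}\lesssim\sum_k2^{2ks}\|f_k\|_{L^2}^2\lesssim\|f\|_{H^s}^2 .
\]
Summing two geometric series, we have pointwise
\[
\sum_k|g_k|\leq\sum_k\min\big(2^{k\eta}G_+,\,2^{-k\eta}G_-\big)\lesssim(G_+G_-)^{\frac12}.
\]
As $\frac2q=\frac1{q_+}+\frac1{q_-}$, H\"older's inequality gives \eqref{str}.
\end{proof}

For the rest of the paper, $\la$ is large and $v$ is a fixed $\la$-solution.

\subsection{Local smoothing estimates}\label{sec:ls}
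We first transfer \eqref{collar} to the part of $v$ which is close to glancing. Let $\nu$ be the unit normal pointing into $\Omega$. For some $r_0>0$, the formula $x=y+r\nu(y)$ defines coordinates $(r,y)\in[-r_0,r_0]\times\Gamma$ on \emph{both} sides of the boundary. In them the Euclidean metric is $dr^2+\mathrm{g}_r$, where $\mathrm{g}_r$ is a smooth family of metrics on $\Gamma$. Let $dy$ be surface measure on $\Gamma$, so that $dr\,dy\approx dx$. Define second order symmetric operators $L(r)$ on $L^2(\Gamma,dy)$ by $\langle L(r)h,h\rangle=\int_\Gamma|dh|^2_{\mathrm{g}_r}\,dy$. In particular $L(0)=-\Delta_\Gamma$. Put
\[
A(r)=i\pa_t-L(r),\qquad P=\pa_r^2+A(r).
\]
Then $P-(i\pa_t+\Delta)$ is a smooth vector field in $x$, independent of $t$.

Let $Y$ be the subspace of $L^2(\RR_t\times\Gamma)$ on which $i\pa_t$ has spectrum in $[0,\la^2]$. We regard $v$ near $\Gamma$ as a smooth function of $r\geq0$ with values in $Y$. From now on, a norm or inner product without a subscript is that of $L^2(dr;Y)$ over the range of $r$ under discussion. We write $\nabla=(\pa_r,\nabla_y)$.

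For each integer $j$ define
\[
\delta_j=2^{-j},\qquad \ka_j=\la2^{-\frac j2},\qquad \ell_j=\la^{-1}2^{-\frac j2} .
\]
These are a distance to $\Gamma$, a normal frequency, and the time needed to cover that distance. We drop the subscript when $j$ is fixed. For $0\leq j\leq J$,
\begin{equation}\label{scales}
\ka^2=\la^2\delta,\qquad \ka\ell=\delta,\qquad \ka\delta\geq1,\qquad \ka\leq\la\leq\ka^2,\qquad \la\ell\leq1,
\end{equation}
and the right side of \eqref{collar} is $\la^k\ell^{1/2}$. We measure functions at scale $j$ by
\[
\|z\|_{X_j}=\ell^{-\frac12}\Big(\|z\|+\la^{-1}\|\nabla_yz\|+\ka^{-1}\|\pa_rz\|\Big)+\ell^{\frac12}\|Pz\| .
\]
The $X_j$ and $X_{j+1}$ norms are comparable.

Let $\veps\leq\min(\frac14,\frac{r_0}2)$ be a small positive constant, to be fixed in Lemma \ref{lem:cont} in terms of $\Gamma$ alone. Take a real $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and set $\chi_j(r)=\chi(r/\veps\delta_j)$. Since $[P,\chi_j]=2\chi_j'\pa_r+\chi_j''$, the second and third relations in \eqref{scales} give
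\begin{equation}\label{cutoff}
\|\chi_jz\|_{X_j}\lesssim\|z\|_{X_j},\qquad 0\leq j\leq J.
\end{equation}

The operator $A(0)$ is self-adjoint on $Y$. It is diagonalized by the Fourier transform in $t$ and the eigenfunctions of $\Delta_\Gamma$. Take a smooth $\Phi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
\Phi_j=\Phi\big(\ka_j^{-2}A(0)\big).
\]
These operators commute with $\pa_r$, $\pa_t$ and $L(0)$. They therefore preserve \eqref{bc} and are uniformly bounded on each $L^2(\RR;H^k(\Gamma))$. Also $\Phi_0=I$, because $A(0)\leq\la^2$ on $Y$.

\begin{lemma}\label{lem:comm}
For $j\geq0$, $|r|\leq r_0$ and $h\in Y\cap L^2(\RR;H^3(\Gamma))$,
\[
\|[A(r),\Phi_j]h\|_Y\lesssim|r|\,\ka_j^{-2}\|h\|_{L^2(\RR;H^3(\Gamma))}.
\]
\end{lemma}
\begin{proof}
Put $B=\ka_j^{-2}A(0)$, and write $\Phi'(b)=\int e^{i\xi b}m(\xi)\,d\xi$ with $m$ a Schwartz function. We have the standard identity
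\[
[A(r),\Phi(B)]=\int_\RR\int_0^1m(\xi)\,e^{i\sigma\xi B}\,[A(r),B]\,e^{i(1-\sigma)\xi B}\,d\sigma\,d\xi .
\]
To check it, fix the time frequency and compare matrix entries in an eigenbasis of $\Delta_\Gamma$, using $\Phi(b')-\Phi(b)=(b'-b)\int_0^1\Phi'(\sigma b+(1-\sigma)b')\,d\sigma$. Now $[A(r),B]=\ka_j^{-2}[L(r)-L(0),L(0)]$, and the last commutator is a differential operator of order three with coefficients $O(|r|)$. The exponentials are uniformly bounded on $Y$ and on $Y\cap L^2(\RR;H^3(\Gamma))$, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:z}
Let $0\leq j\leq J$ and $z_j=\Phi_jv$. On the interval $0\leq r\leq\veps\delta_j$,
\[
\|z_j\|_{X_j}\lesssim1\qquad\text{and}\qquad\|\nabla^kz_j\|\lesssim\la^k\ell_j^{\frac12},\quad 0\leq k\leq3.
\]
\end{proposition}
\begin{proof}
Write $z=z_j$ and take all norms over $0\leq r\leq2\veps\delta$. The bounds on $\nabla^kz$ follow from \eqref{collar}. So does $\|Pv\|\lesssim\la\ell^{1/2}$, since $Pv$ is a first order derivative of $v$. Lemma \ref{lem:comm} then gives
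\[
\|Pz\|\leq\|\Phi_jPv\|+\|[A(r),\Phi_j]v\|\lesssim\la\ell^{\frac12}+\delta\ka^{-2}\la^3\ell^{\frac12}=2\la\ell^{\frac12}\leq2\ell^{-\frac12}.
\]
It remains to estimate $\pa_rz$. Let $\rho=\chi_{j-1}^2$, which equals $1$ on $[0,\veps\delta]$. Pair $Pz$ with $\rho z$ and integrate by parts in $r$. There are no boundary terms, because $z$ satisfies \eqref{bc} and $\rho'(0)=0$. Hence
\[
\langle\rho\,\pa_rz,\pa_rz\rangle=\langle A(0)z,\rho z\rangle+\langle(L(0)-L(r))z,\rho z\rangle-\Re\langle Pz,\rho z\rangle+\tfrac12\langle\rho''z,z\rangle .
\]
On the range of $\Phi_j$ we have $A(0)\leq2\ka^2$. So the right side is at most a constant times
\[
\ka^2\|z\|^2+\delta\|\nabla_yz\|^2+\|Pz\|\,\|z\|+\delta^{-2}\|z\|^2\lesssim(\ka^2+\delta\la^2+\la+\delta^{-2})\,\ell\lesssim\ka^2\ell,
\]
by \eqref{scales}.
\end{proof}

\subsection{The tangential/nontangential decomposition}\label{sec:decomp}
Define
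\[
v_{-1}=v,\qquad v_j=\chi_jz_j\quad(0\leq j\leq J),\qquad v_{J+1}=0,
\]
and let $u_j=v_j-v_{j+1}$. Then $v=\sum_{j=-1}^Ju_j$. The extreme terms are $u_{-1}=(1-\chi_0)v$ and $u_J=v_J$. For $0\leq j<J$ we split further:
\[
u_j=a_j+w_j,\qquad a_j=(\chi_j-\chi_{j+1})z_j,\qquad w_j=\chi_{j+1}(\Phi_j-\Phi_{j+1})v .
\]
The tangential part $a_j$ vanishes near $r=0$. The nontangential part $w_j$ takes its values in the spectral subspace where $A(0)\geq\ka_j^2/2$. By Proposition \ref{prop:z}, \eqref{cutoff} and $\delta_j^{-1}\leq\la$, we have on $r\geq0$
\begin{align}
\|v_j\|_{X_j}\lesssim1,\qquad\|\nabla^kv_j\|&\lesssim\la^k\ell_j^{\frac12}&&(0\leq j\leq J,\ \ k\leq3),\label{vj}\\
\|a_j\|_{X_j}+\|w_j\|_{X_j}&\lesssim1&&(0\leq j<J).\label{awj}
\end{align}

\begin{proof}[Proof of \eqref{gain}]
It suffices to prove the bound for each $v_j$ in place of $u_j$. For $j=-1$ it is \eqref{bernstein} with $q_1=2$. So let $w=v_j$ with $0\leq j\leq J$. The Hardy--Littlewood inequality $\|g'\|_{L^2}^2\leq2\|g\|_{L^2}\|g''\|_{L^2}$ on a half line, together with \eqref{vj}, gives
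\[
\|\pa_r^2w\|^2\leq2\|\pa_rw\|\,\|\pa_r^3w\|\lesssim\ka\la^3\ell=\la^4\delta^{\frac12}\ell .
\]
Put $R=-\pa_r^2+L(r)$, so that $i\pa_tw=Rw+Pw$. Let $(\cdot,\cdot)$ and $|\cdot|_2$ denote the inner product and norm of $L^2(dr\,dy)$ at a fixed time. Each of $S=I,\ R,\ -\pa_r^2$ is symmetric on functions satisfying \eqref{bc}, so
\[
\tfrac{d}{dt}(Sw,w)=2\Im(Pw,Sw)+2\Im(Rw,Sw).
\]
The last term vanishes for $S=I$ and $S=R$. For $S=-\pa_r^2$, one integration by parts shows that it equals $2\Im(L'(r)w,\pa_rw)$. As $(Sw,w)$ is integrable in $t$, its supremum is at most the $L^1$ norm of its derivative. Using $\|Pw\|\lesssim\ell^{-1/2}$ and \eqref{vj}, we obtain for all $t$
\begin{align*}
|w(t)|_2^2&\lesssim\|Pw\|\,\|w\|\lesssim1,\\
|\nabla w(t)|_2^2&\lesssim\|Pw\|\,\|Rw\|\lesssim\la^2,\\
|\pa_rw(t)|_2^2&\lesssim\|Pw\|\,\|\pa_r^2w\|+\|L'(r)w\|\,\|\pa_rw\|\lesssim\la^2\delta^{\frac14}+\la^2\ka\ell\lesssim\la^2\delta^{\frac14}.
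\end{align*}
Put $\mu=\la\delta^{1/8}$. In charts on $\Gamma$, dilate $r$ by $\mu$ and $y$ by $\la$, and apply the Sobolev embedding $H^1\subset L^{q_*}$ on a half space. Since $\frac12-\frac1{q_*}=\frac1{2n}$, this gives
\[
\|w(t)\|_{L^{q_*}}\lesssim(\mu\la^{n-1})^{\frac1{2n}}\Big(|w(t)|_2+\mu^{-1}|\pa_rw(t)|_2+\la^{-1}|\nabla_yw(t)|_2\Big)\lesssim\la^{\frac12}\delta^{\frac1{16n}}.\qedhere
\]
\end{proof}

\subsection{Proving the Strichartz estimates}\label{sec:cont}
Only \eqref{crit} remains. Fix a critical pair $(p,q)$. We use two classical estimates on $\RR^n$, the Strichartz estimate \cite{Str,GV,KT} and the local smoothing estimate \cite{CS,Sj,V}:
\begin{equation}\label{free}
\|e^{it\Delta}g\|_{L^p(\RR;L^q)}\lesssim\|g\|_{L^2},\qquad\|\phi\,e^{it\Delta}g\|_{L^2_TH^{1/2}}\lesssim\|g\|_{L^2}\quad(\phi\in C_c^\infty(\RR^n)).
\end{equation}

\begin{lemma}\label{lem:free}
If $0\leq j\leq J$ and $U\in H^2(\RR^{1+n})$ is a $Y$-valued function of $r$ supported in $|r|\leq\veps\delta_j$, then $\|U\|_{L^p(\RR;L^q(\RR^n))}\lesssim\|U\|_{X_j}$.
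\end{lemma}
\begin{proof}
Partition $\RR$ into intervals $I$ of length $\ell$. Each contains a time $t_I$ with $\|U(t_I)\|_{L^2}\leq\ell^{-1/2}\|U\|_{L^2(I\times\RR^n)}$. Duhamel's formula from $t_I$, the first estimate in \eqref{free}, and the Cauchy--Schwarz inequality give
\[
\|U\|_{L^p(I;L^q)}\lesssim\ell^{-\frac12}\|U\|_{L^2(I\times\RR^n)}+\ell^{\frac12}\|(i\pa_t+\Delta)U\|_{L^2(I\times\RR^n)} .
\]
Since $p\geq2$, taking the square sum over $I$ proves \eqref{slice}. Replacing $i\pa_t+\Delta$ by $P$ costs $\ell^{1/2}\|\nabla U\|\lesssim\la\ell\|U\|_{X_j}\leq\|U\|_{X_j}$.
\end{proof}

The next lemma takes the place of the parametrix. It requires no boundary condition.

\begin{lemma}\label{lem:cont}
Let $0\leq j<J$. Suppose that $w\in H^2((0,\infty);Y)$ vanishes for $r\geq\veps\delta_j/2$ and takes its values in the spectral subspace where $A(0)\geq\ka_j^2/2$. If $\veps$ is small enough, depending only on $\Gamma$, then $w$ has a $Y$-valued extension $U\in H^2(\RR^{1+n})$, supported in $|r|\leq\veps\delta_j$, with
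\[
\|U\|_{X_j}\lesssim\ell_j^{\frac12}\|Pw\| .
\]
\end{lemma}
\begin{proof}
Let $\Pi=1_{[\ka^2/4,\infty)}(A(0))$. On $\Pi Y$ we have $L(0)\leq i\pa_t\leq\la^2$, so
\begin{equation}\label{band}
\|h\|_{L^2(\RR;H^k(\Gamma))}\lesssim\la^k\|h\|_Y\qquad\text{for }h\in\Pi Y .
\end{equation}
Thus $M(r)=\Pi A(r)\Pi$ is a smooth family of \emph{bounded} self-adjoint operators on $\Pi Y$. The operator norm of $M'(r)$ is at most $C_0\la^2$ for $|r|\leq r_0$, where $C_0$ depends only on $\Gamma$. Fix $\veps\leq1/(8C_0)$. Since $M(0)\geq\ka^2/4$ and $\la^2\delta=\ka^2$,
\[
M(r)\geq\ka^2/8\qquad\text{for }|r|\leq\veps\delta .
\]

Let $F=\Pi Pw$ for $r>0$ and $F=0$ for $r<0$. Let $\zeta:[-\veps\delta,\veps\delta]\to\Pi Y$ solve the linear ordinary differential equation
\[
\zeta''+M(r)\zeta=F,\qquad\zeta(\veps\delta)=\zeta'(\veps\delta)=0 .
\]
Since $\Pi w=w$, uniqueness shows that $\zeta=w$ for $r\geq0$. The energy $E(r)=\|\zeta'\|_Y^2+\langle M\zeta,\zeta\rangle_Y$ dominates $\|\zeta'\|_Y^2+\frac18\ka^2\|\zeta\|_Y^2$, and therefore
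\[
|E'|=\big|2\Re\langle F,\zeta'\rangle_Y+\langle M'\zeta,\zeta\rangle_Y\big|\lesssim\delta\|F\|_Y^2+\delta^{-1}E .
\]
Gronwall's inequality gives $\sup E\lesssim\delta\|F\|^2$. Integrating over $|r|\leq\veps\delta$ and using $\delta=\ka\ell$, we find
\begin{equation}\label{zeta}
\|\zeta\|+\ka^{-1}\|\zeta'\|\lesssim\ell\,\|F\| .
\end{equation}

To pass from $M(r)$ back to $A(r)$, apply $\Psi=I-\Phi_{j+2}$. This operator satisfies $\Psi\Pi=\Psi$ and $\Psi w=w$. The first identity gives $\Psi A(r)\zeta=\Psi M(r)\zeta$, whence
\[
P\Psi\zeta=\Psi F+[A(r),\Psi]\zeta .
\]
By Lemma \ref{lem:comm}, \eqref{band} and \eqref{zeta}, the last term has norm
\[
\lesssim\delta\ka^{-2}\la^3\|\zeta\|=\la\|\zeta\|\lesssim\la\ell\|F\|\leq\|F\| .
\]
Together with \eqref{band} and \eqref{zeta}, this shows that $\|\Psi\zeta\|_{X_j}\lesssim\ell^{1/2}\|F\|$. Finally let $U=\chi_j\Psi\zeta$. It equals $w$ for $r\geq0$, since $\chi_j=1$ on the support of $w$. It lies in $H^2$, since $\zeta''\in L^2$ and its frequencies in $t$ and $y$ are bounded. The required estimate follows from \eqref{cutoff}.
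\end{proof}

\begin{proof}[Proof of \eqref{crit}]
Suppose first that $0\leq j<J$. Extend $a_j$ by zero, and extend $w_j$ by Lemma \ref{lem:cont}. By \eqref{awj} both extensions are bounded in $X_j$, so Lemma \ref{lem:free} gives \eqref{crit}.

For $j=J$, let $U$ be the odd extension of $v_J$ in $r$ in the Dirichlet case, and the even extension in the Neumann case. Then $U\in H^2$ by \eqref{bc}, and for $r>0$
\[
(PU)(-r)=\mp\Big((Pv_J)(r)+\big(L(r)-L(-r)\big)v_J(r)\Big).
\]
By \eqref{vj}, the last term has norm $\lesssim\delta\la^2\ell^{1/2}=\ka\delta\,\ell^{-1/2}$. Since $\ka_J\delta_J\approx1$, we get $\|U\|_{X_J}\lesssim1$, and Lemma \ref{lem:free} applies again.

For $j=-1$ we follow \cite{ST,BGT}. Let $U$ be the extension of $(1-\chi_0)v$ by zero. Then
\[
F:=(i\pa_t+\Delta)U=v\,\Delta\chi_0-2\operatorname{div}(v\,\nabla\chi_0)
\]
is supported in a fixed compact subset of $\Omega$. By \eqref{collar} with $\delta=1$, we have $\|F\|_{L^2_TH^{-1}}\lesssim\la^{-1/2}$ and $\|F\|_{L^2_TL^2}\lesssim\la^{1/2}$. Hence $\|F\|_{L^2_TH^{-1/2}}\lesssim1$. The first estimate in \eqref{free} and the dual of the second show that
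\[
G\mapsto\int_{-T}^Te^{i(t-t')\Delta}\phi\,G(t')\,dt'
\]
is bounded from $L^2_TH^{-1/2}$ to $L^p_TL^q$. Because $p>2$, the Christ--Kiselev lemma \cite{CK} shows that it stays bounded when the integral is restricted to $t'$ between $0$ and $t$. Taking $\phi=1$ on the support of $F$, Duhamel's formula gives
\[
\|U\|_{L^p_TL^q}\lesssim\|U(0)\|_{L^2}+\|F\|_{L^2_TH^{-1/2}}\lesssim1 .\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:pieces}, and with it that of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem{B1} M. D. Blair, \emph{On refined local smoothing estimates for the Schr\"odinger equation in exterior domains}, arXiv:1106.0858.

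\bibitem{B2} M. D. Blair, \emph{Strichartz and localized energy estimates for the wave equation in strictly concave domains}, arXiv:1411.1453.

\bibitem{BSS} M. D. Blair, H. F. Smith and C. D. Sogge, \emph{Strichartz estimates and the nonlinear Schr\"odinger equation on manifolds with boundary}, Math. Ann. \textbf{354} (2012), 1397--1430.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{On nonlinear Schr\"odinger equations in exterior domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 295--318.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{Ga} J. Galkowski, \emph{The $L^2$ behavior of eigenfunctions near the glancing set}, arXiv:1604.01699.

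\bibitem{GV} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the nonlinear Schr\"odinger equation revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 309--327.

\bibitem{HT} A. Hassell and T. Tao, \emph{Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions}, Math. Res. Lett. \textbf{9} (2002), 289--305.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{Iv07} O. Ivanovici, \emph{Precised smoothing effect in the exterior of balls}, Asymptot. Anal. \textbf{53} (2007), 189--208.

\bibitem{Iv10} O. Ivanovici, \emph{On the Schr\"odinger equation outside strictly convex obstacles}, Anal. PDE \textbf{3} (2010), 261--293.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

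\bibitem{Sj} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. \textbf{55} (1987), 699--715.

\bibitem{SS95} H. F. Smith and C. D. Sogge, \emph{On the critical semilinear wave equation outside convex obstacles}, J. Amer. Math. Soc. \textbf{8} (1995), 879--916.

\bibitem{SS07} H. F. Smith and C. D. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. \textbf{198} (2007), 107--153.

\bibitem{ST} G. Staffilani and D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations \textbf{27} (2002), 1337--1372.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{T} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{26} (1998), 185--206.

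\bibitem{V} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to the initial data}, Proc. Amer. Math. Soc. \textbf{102} (1988), 874--878.

\end{thebibliography}

\end{document}
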